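\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Umemura fibrations and stable conjugacy]
{Umemura quadric fibrations and stable conjugacy in Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Umemura quadric fibrations $y_1^2+y_2^2+y_3^2=f(x)$ up
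to stable equivariant birational equivalence, for every closed subgroup
of $\Or_3(\C)$. If the image of the group in $\PGL_2$ contains no Klein
four-group, all these actions are stably linearizable. Otherwise two of
them are stably equivalent exactly when the curves $y^2=f(x)$ are
isomorphic, or are elliptic curves joined by an isogeny of odd degree.
The same criterion holds for $\SO_n$ and $\Or_n$ in every dimension
$n\ge 3$. It follows that the stable conjugacy classes of icosahedral
subgroups of the Cremona group of $\PP^3$ depend on arbitrarily many
parameters, and that one stable class can contain infinitely many
conjugacy classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In \cite{Um1,Um2} H.~Umemura completed the classification, begun by
F.~Enriques and G.~Fano, of the maximal connected algebraic subgroups of
the Cremona group $\Cr_3$ of complex projective space. In \cite{BFT}
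J.~Blanc, A.~Fanelli and R.~Terpereau recovered it by the minimal model
program. One family in the list depends on continuous parameters. It
consists of the actions of $\SO_3\cong\PGL_2$ on the rational threefolds
\[
   X_f:\qquad y_1^2+y_2^2+y_3^2=f(x),
\]
now called {\it Umemura quadric fibrations}, and its parameter is the
curve $C_f:\ y^2=f(x)$. I.~Krylov \cite{Kr} used quadric fibrations to
construct continuous families of non-conjugate embeddings of the
icosahedral group $\mathfrak A_5$ into $\Cr_3$. E.~Floris and S.~Zikas
\cite{FZ} studied the analogous actions of $\SO_n$ in dimension $n$.

Subgroups which are not conjugate in $\Cr_n$ may become conjugate in
$\Cr_N$ for some $N>n$. This relation of {\it stable conjugacy} is
discussed by V.~Popov \cite{Po} and by F.~Bogomolov and Yu.~Prokhorov
\cite{BP}. Birational rigidity gives no information about it. The usual
obstructions are fixed points of abelian subgroups, the group
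$H^1(G,\Pic X)$ of \cite{BP}, and the Amitsur groups \cite{STZ}; see
\cite{KT} for a survey. In the opposite direction, stable equivalences
are constructed from torsors under tori. This method goes back to
\cite{BCSS}, was made equivariant in \cite{HT}, and was recently applied
to quartic del Pezzo surfaces in \cite{TZ}.

The obstructions just listed vanish for Umemura's family, since $\SO_3$
has fixed points on $X_f$ and acts trivially on $\Pic X_f$. To our
knowledge it was not known whether these actions, or their restrictions
to $\mathfrak A_5$, are stably linearizable. In this article we show that
they are not when $C_f$ has positive genus, and we solve the stable
equivalence problem for the whole family.

The answer is as follows. Let $G\subset\Or_3$ be a closed subgroup, finite
or not. If the image of $G$ in $\PGL_2$ contains no Klein four-group, then
every $X_f$ is stably linearizable. If it contains one, then $X_f$ and
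$X_h$ are stably $G$-birational if and only if {\it each of the curves
$C_f$, $C_h$ admits a morphism of odd degree onto the other}. Thus the
stable class determines the curve in genus at least two. In genus one it
determines precisely the class of the curve under isogenies of odd degree.
Only genus zero gives a stably linearizable action.

In Section~\ref{S:fibr} we introduce the fibrations in all dimensions
$n\ge3$, define stable equivalence, and relate it to the stable
birational geometry of their forms over non-closed fields.

In Section~\ref{S:R} we use Manin's $R$-equivalence, regarded as a functor
of the ground field as in \cite{KS}. We show that over suitable fields
every point of a form of $X_f$ is $R$-equivalent to a point on the curve
$C_f$. A stable equivalence therefore produces morphisms between the two
curves.

In Section~\ref{S:unr} we prove that these morphisms have odd degree. The
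main tool is an unramified cohomology class which appears after extension
of scalars to the function field of $C_f$. A class of this shape was
introduced by J.-L.~Colliot-Th\'el\`ene and A.~Pirutka \cite{CP} for real
quadric fibrations.

In Section~\ref{S:isog} we construct a stable equivalence from an isogeny
of odd degree. Here we follow the torsor method. The rationality statement
it needs is due to J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and
P.~Swinnerton-Dyer \cite{CSS}, and the isogeny and its dual supply the two
rational points required to apply it.

In Section~\ref{S:class} we deduce the classification. For $n=3$ it covers
all closed subgroups of $\Or_3$. For $n\ge4$ it covers the subgroups
containing a sufficiently large group of diagonal matrices, among them
$\SO_n$ and $\Or_n$. We do not treat the remaining subgroups for $n\ge4$,
or groups which move the base of the fibration.

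In Section~\ref{S:ex} we apply the classification to finite subgroups of
$\Cr_3$ and to varieties over rational function fields.

\section{Quadric fibrations and their forms}\label{S:fibr}

All fields below contain $\C$. Fix $n\ge3$. Let $f\in\C[x]$ be a monic
polynomial of degree $2g+2$, $g\ge0$, with distinct roots
$e_0,\ldots,e_{2g+1}$. We denote by $X_f$ the projective variety obtained
by gluing the hypersurface
\begin{equation}\label{E:X}
   y_1^2+\ldots+y_n^2=f(x)\,w^2
\end{equation}
in $\A^1\times\PP^n$ to the similar hypersurface in the coordinates
$x^*=1/x$, $w^*=x^{g+1}w$. It is smooth of dimension $n$ and is fibred in
quadrics over $\PP^1$. The fibres over the $e_i$ are cones. All other
fibres, including the one over $\infty$, are smooth. An isotropic vector
of $\sum y_i^2$ gives a section, so $X_f$ is rational. The group
$\Or_n=\Or_n(\C)$ acts faithfully on $X_f$ through the coordinates $y_i$.

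The equations $y_2=\ldots=y_n=0$ cut out on $X_f$ the smooth projective
curve $C_f$ of genus $g$ with affine equation $y_1^2=f(x)$. We write
$\iota$ for its involution $y_1\mapsto-y_1$. Throughout, $h$ is a second
polynomial of the same kind as $f$, possibly of another degree.

Let $G$ be a linear algebraic group. Two $G$-varieties $X$, $X'$ are
called {\it stably $G$-birational} if $X\times U$ and $X'\times U'$ are
$G$-equivariantly birational for some linear representations $U$, $U'$ of
$G$. An action is {\it stably linearizable} if it is stably $G$-birational
to a linear representation. Both properties pass to subgroups.

If $G$ is finite and acts faithfully on $X$ and $X'$, then by the no-name
lemma we may take $U$ and $U'$ with trivial action. For rational $X$, $X'$
the relation then says that the two embeddings of $G$ into Cremona groups
become conjugate in some $\Cr_N$.

\begin{remark}
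For $G=\SO_3$ it is essential to allow nontrivial representations. With
trivial ones, the curve $C_f$ is recovered at once from the fixed locus of
a maximal torus.
\end{remark}

For a nondegenerate quadratic form $q$ of dimension at least $2$ over a
field $k$, let $Y_f(q)$ be the geometrically integral affine $k$-variety
\[
   q(y)=f(x).
\]
Let $G\subset\Or_n$ be a closed subgroup. Let it act by left
multiplication on the space $U$ of $n\times n$ matrices, and let $A$ be
the generic matrix. The entries of $A^tA$ lie in the field
$k_G=\C(U)^G$. We denote by $q_G$ the quadratic form over $k_G$ with the
matrix $A^tA$.

\begin{lemma}\label{L:form}
If $Y_f(q_G)$ and $Y_h(q_G)$ are stably birational over $k_G$, then $X_f$
and $X_h$ are stably $G$-birational. If $Y_f(q_G)$ is rational over $k_G$,
then $X_f$ is stably linearizable.
\end{lemma}

\begin{proof}
On $X_f\times U$ put $w=1$ and $y=Ay'$. The functions $x,y'$ are
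$G$-invariant and satisfy $q_G(y')=f(x)$. Hence $\C(X_f\times U)$ is the
function field of $Y_f(q_G)$ over $\C(U)$, and $G$ acts on it through the
scalars only. After extension of scalars to $\C(U)$, a birational map
defined over $k_G$ commutes with this action. This gives both assertions.
\end{proof}

\begin{lemma}\label{L:easy}
Let $q$ be a nondegenerate form of dimension $n$ over $k$.

\noindent{\rm (1)} If $q$ is isotropic or $g=0$, then $Y_f(q)$ is rational
over $k$.

\noindent{\rm (2)} If $g\ge2$ and $C_f\cong C_h$, then $Y_f(q)$ and
$Y_h(q)$ are birational over $k$.
\end{lemma}

\begin{proof}
If $q$ is isotropic, we can write $q=y_1y_2+q'(y_3,\ldots,y_n)$ and solve
the equation for $y_1$. If $g=0$, then $Y_f(q)$ is a quadric with the
smooth rational point $x=e_0$, $y=0$. This proves (1).

For $g\ge2$ an isomorphism of the curves commutes with the hyperelliptic
involutions. It gives a M\"obius transformation $\mu$ and a function
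$\rho\in\C(x)$ with $h(\mu(x))=\rho(x)^2f(x)$. The map
$(x,y)\mapsto(\mu(x),\rho(x)y)$ proves (2).
\end{proof}

\section{Equivariant points and $R$-equivalence}\label{S:R}

Let $V$ be an elementary abelian $2$-group. By a {\it $V$-field} we mean a
field $M$ with a faithful action of $V$ by $\C$-automorphisms. For a
projective $V$-variety $X$ over $\C$ we denote by $X[M]$ the set of
$V$-equivariant morphisms $\Spec M\to X$ over $\C$. By Galois descent this
is the set of rational points of the twisted variety
\[
   {}^M\!X=(X\times\Spec M)/V
\]
over the field $L=M^V$. Recall that $R$-equivalence on this set is
generated by the pairs $\gamma(0),\gamma(1)$, where
$\gamma:\PP^1_L\to{}^M\!X$ is a morphism over $L$. We write $[p]$ for the
class of a point $p$. An equivariant embedding $M\to M'$ corresponds to
the extension of scalars from $M^V$ to $(M')^V$. It therefore induces a
map $X[M]/R\to X[M']/R$.

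\begin{lemma}\label{L:nat}
Let $X$, $X'$ be smooth projective $V$-varieties which are stably
$V$-birational. Then there are bijections
\[
   \Theta_M:\ X[M]/R\longrightarrow X'[M]/R,
\]
defined for all $V$-fields $M$ and compatible with equivariant embeddings
of fields.
\end{lemma}

\begin{proof}
Let $U$ be a representation of $V$. The twist of $\PP(U\oplus\C)$ is a
projective space, by Hilbert's Theorem~90. Hence the projection
$X\times\PP(U\oplus\C)\to X$ induces a bijection on $R$-classes.

By equivariant resolution of singularities there is a smooth projective
$V$-variety with equivariant birational morphisms to both
$X\times\PP(U\oplus\C)$ and $X'\times\PP(U'\oplus\C)$. In characteristic
zero a birational morphism of smooth projective varieties induces a
bijection on the $R$-classes of rational points
\cite[Proposition~10]{CS}. We apply this to the twists. All the bijections
obtained are induced by equivariant morphisms over $\C$, so they commute
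with embeddings of fields. Their composite, with the appropriate ones
inverted, is $\Theta_M$.
\end{proof}

The next lemma refines the specialization argument of J.~Koll\'ar and
E.~Szab\'o \cite{KoSz} for fixed points of abelian groups: the
specialization preserves the $R$-class.

\begin{lemma}\label{L:contr}
Let $M=M_0(s_1,\ldots,s_r)$ be a $V$-field, where $M_0$ is a $V$-stable
subfield and the $s_j$ are independent variables on which $V$ acts by
characters. Let $X$ be a projective $V$-variety. Then every point of
$X[M]$ is $R$-equivalent to a point which factors through $\Spec M_0$.
\end{lemma}

\begin{proof}
Put $M_j=M_0(s_1,\ldots,s_j)$. Suppose that $p\in X[M]$ factors through
$\Spec M_j$, where $j\ge1$. Since $X$ is projective, $p=P(s_j)$ for a
morphism $P:\PP^1_{M_{j-1}}\to X$, and $P$ is equivariant. Let $t$ be a
variable fixed by $V$. The morphism
\[
   \PP^1_M\to X,\qquad t\mapsto P(ts_j),
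\]
is equivariant, so it descends to a morphism $\PP^1_L\to{}^M\!X$. Its
value at $t=1$ is $p$. Its value at $t=0$ is $P(0)$, which factors through
$\Spec M_{j-1}$. We conclude by descending induction on $j$.
\end{proof}

Let us call a group $V\subset\Or_n$ of diagonal matrices {\it separating}
if its diagonal entries $\chi_1,\ldots,\chi_n:V\to\{\pm1\}$ are pairwise
distinct characters. Until the end of Section~\ref{S:unr} we fix a
separating group $V$. We number the coordinates so that one of the
following holds:
\begin{equation}\label{E:cases}
\begin{aligned}
   &\text{case I:} && \chi_i\ne1\ \text{for all}\ i,\\
   &\text{case II:}&& \chi_1=1.
\end{aligned}
\end{equation}
The group $V$ preserves $C_f\subset X_f$ and acts on it through $\chi_1$.
The image of $V$ is $\{1,\iota\}$ in case~I and is trivial in case~II.

Let $V_0=\ker\chi_1$. Choose characters
$\varepsilon_1,\ldots,\varepsilon_r$ of $V$ which restrict to a basis of
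the character group of $V_0$, and let $V$ act on a variable $s_j$ by
$\varepsilon_j$. If $B$ is one of the curves $C_f$, $C_h$, then
\[
   M_B=\C(B)(s_1,\ldots,s_r)
\]
is a $V$-field. Let $s_0\in\C(B)$ be the coordinate $y_1/w$. It transforms
by $\chi_1$, so the purely transcendental subfield
$M_*=\C(s_0,s_1,\ldots,s_r)$ of $M_B$ is a $V$-field too. An equivariant
morphism $\varphi:B\to C_f$ defines a point of $X_f[M_B]$, which we also
denote by $\varphi$.

\begin{lemma}\label{L:curve}
Every class in $X_f[M_B]/R$ is represented by an equivariant morphism
$B\to C_f$, possibly constant. Every class in $X_f[M_*]/R$ is represented
by a $V$-fixed complex point of $C_f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:contr} the class is represented by an equivariant morphism
$B\to X_f$ in the first case, and by a $V$-fixed complex point in the
second. In both cases the image is irreducible, is stable under $V$, and
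is fixed pointwise by $V_0$.

The fixed locus of $V_0$ is the disjoint union of the pieces cut out by
the eigenspaces of $V_0$ in the coordinates $y_1,\ldots,y_n,w$. The only
characters of $V$ trivial on $V_0$ are $1$ and $\chi_1$. By
\eqref{E:cases} the invariant eigenspace has the coordinates $y_1,w$, and
it gives the curve $C_f$.

Any other eigenspace lies in $w=0$ and has dimension at most two. A
one-dimensional eigenspace contains no isotropic vector and gives no
points. A two-dimensional one occurs only in case~I, and has coordinates
$y_i,y_j$ with $\chi_i\chi_j=\chi_1$. It gives the two disjoint sections
$y_i=\pm\sqrt{-1}\,y_j$, which are interchanged by $V$. They contain no
nonempty irreducible $V$-stable subset. Hence the image lies in $C_f$.
\end{proof}

\section{Unramified classes}\label{S:unr}

For a field $E$ we write $H^j(E)=H^j(E,\Z/2)$. The class of $b\in E^*$ in
$H^1(E)$ is denoted by $(b)$. We use two standard facts.

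First, let $Z$ be a smooth projective geometrically integral variety over
$E$. Let $\alpha\in H^j(E(Z))$ be {\it unramified}, that is, have zero
residue along every prime divisor of $Z$. Then $\alpha$ extends uniquely
to the local ring of every point, and so has a value $\alpha(p)\in H^j(E)$
at each $p\in Z(E)$. This value commutes with extension of $E$ and depends
only on the $R$-class of $p$. See \cite[Section~4.1]{CT}; the last
assertion follows by pulling $\alpha$ back to $\PP^1_E$, where every
unramified class is constant.

Second, if the Pfister form
$\langle1,b_1\rangle\otimes\cdots\otimes\langle1,b_m\rangle$ is isotropic
over $E$, then it is hyperbolic and $(b_1)\cup\cdots\cup(b_m)=0$ in
$H^m(E)$, see \cite[Sections 6 and 16]{EKM}. Signs play no role here,
because $-1$ is a square.

\begin{lemma}\label{L:mod2}
Let $C=C_f$, and let $\theta:C\to C$ be an equivariant morphism, possibly
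constant. If $[\theta]=[\id]$ in $X_f[M_C]/R$, then $\theta^*$ is the
identity on $H^1(C,\Z/2)$.
\end{lemma}

\begin{proof}
Let $v$ be the function $x$ on $C$, regarded as an element of $M=M_C$. Put
$c_j=s_j^2$, so that $c_0=f(v)$. The field $L=M^V$ is given below,
together with a class $\pi$ in its cohomology:
\[
\begin{aligned}
   L&=\C(v)(c_1,\ldots,c_r),&\quad
   \pi&=(c_0)\cup(c_1)\cup\cdots\cup(c_r)&\quad&\text{in case I},\\
   L&=\C(C)(c_1,\ldots,c_r),&\quad
   \pi&=(c_1)\cup\cdots\cup(c_r)&\quad&\text{in case II}.
\end{aligned}
\]
Let $\Pi$ be the Pfister form corresponding to $\pi$.

The characters of those $s_j$ for which $c_j$ occurs in $\pi$ form a basis
of the character group of $V$. Let $m_i$ be the square-free monomial in
these $s_j$ which transforms by $\chi_i$. Replacing $y_i$ by $m_iy_i$ in
\eqref{E:X}, we see that the twist $Z={}^M\!X_f$ has the equation
\[
   q(y)=f(x)w^2,\qquad q=\langle m_1^2,\ldots,m_n^2\rangle.
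\]
The monomials $m_i$ are distinct, so $q$ is a subform of $\Pi$. In case~I
none of them equals $1$, so $q\perp\langle1\rangle$ is a subform of $\Pi$
as well.

{\it Case I.} Take a second copy of $C$ and denote the function $x$ on it
by $u$. Let $E=L(C)$ be its function field over $L$. On $Z_E$ consider the
class
\[
   \alpha=\pi\cup(x-u).
\]
It can have residues only along the fibres $x=u$ and $x=\infty$, and each
of these residues is the restriction of $\pi$. Since $f(u)$ is a square in
$E$ and $f$ is monic, both fibres are isomorphic to the quadric of the
form $q\perp\langle1\rangle$. Over the function field of this quadric
$\Pi$ is isotropic, so $\pi$ vanishes there. Hence $\alpha$ is unramified.

The function $x\circ\theta$ belongs to $\C(v)$. Indeed, $\theta$ commutes
with $\iota$, and if $\theta$ is constant then $x\circ\theta$ is one of
the $e_i$. The equality $\alpha(\id)=\alpha(\theta)$ now reads
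\[
   \pi\cup(\beta)=0,\qquad
   \beta=\frac{v-u}{x\circ\theta-u}\in\C(v)(C)^*.
\]
Taking the residues at $c_1,\ldots,c_r$ in turn, we obtain
$(f(v))\cup(\beta)=0$ over $\C(v)(C)$. So $\beta$ is a norm from the
quadratic extension $\C(C\times C)$. We write
$\beta=\gamma\cdot\iota^*\gamma$, where $\iota$ now acts on the first
factor of $C\times C$.

Let $\Delta$ be the diagonal and $\Gamma$ the graph of $\theta$. The zero
divisor of $x\circ\theta-u$ is $\Gamma+\iota\Gamma$, and that of $v-u$ is
$\Delta+\iota\Delta$. The poles coming from $u$ cancel in $\beta$. The
remaining poles are fibres $\{P\}\times C$, and they occur in pairs
interchanged by $\iota$, because $\infty$ is not a branch point. Thus
\[
   \operatorname{div}\beta=D+\iota D,\qquad D=\Delta-\Gamma+D_0,
\]
where $D_0$ is a combination of fibres.

The divisor $D-\operatorname{div}\gamma$ changes sign under $\iota$. It
therefore contains no $\iota$-invariant prime divisor, and
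\[
   D-\operatorname{div}\gamma=D_1-\iota D_1
\]
for some divisor $D_1$. Let the two sides act as correspondences on
$H^1(C,\Z)$, from the second factor to the first. Fibres and principal
divisors act by zero, and $\iota$ acts by $-1$. We obtain
$1-\theta^*=2D_1^*$, which is the assertion.

{\it Case II.} On $Z$ consider the classes
\[
   \alpha_i=\pi\cup\Bigl(\frac{x-e_i}{x-e_0}\Bigr),\qquad
   i=1,\ldots,2g+1.
\]
The fibres over $e_i$ and $e_0$ are cones over the quadric $q=0$. They are
integral since $n\ge3$, and $\Pi$ is isotropic over their function fields.
So the $\alpha_i$ are unramified.

Let $\eta_i\in H^1(\C(C))$ be the class of $(v-e_i)/(v-e_0)$. These
classes generate the subgroup $H^1(C,\Z/2)$, and
$\alpha_i(\id)=\pi\cup\eta_i$. We claim that
$\alpha_i(\theta)=\pi\cup\theta^*\eta_i$. This is clear if $\theta$ is not
constant. If $\theta$ is constant, the right hand side is zero. So is the
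left hand side, because $Z$, $\alpha_i$ and the point $\theta$ are then
defined over the field $\C(c_1,\ldots,c_r)$, which has no cohomology in
degree $r+1$.

Hence $\pi\cup\eta_i=\pi\cup\theta^*\eta_i$. Taking the residues at
$c_1,\ldots,c_r$ gives $\theta^*\eta_i=\eta_i$ for all $i$.
\end{proof}

Let us say that two smooth projective curves are {\it oddly equivalent} if
each of them admits a morphism of odd degree onto the other. Such curves
have the same genus. In genus zero there is no further condition. In genus
one the condition is the existence of an isogeny of odd degree. In genus
at least two it means that the curves are isomorphic, by the
Riemann--Hurwitz formula.

\begin{theorem}\label{T:nec}
Let $V$ be separating. If $X_f$ and $X_h$ are stably $V$-birational, then
$C_f$ and $C_h$ are oddly equivalent.
\end{theorem}

\begin{proof}
There is nothing to prove if both curves are rational. By symmetry we may
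assume that $C_f$ has positive genus. Let $\Theta$ be the family of
bijections of Lemma~\ref{L:nat}, from $X_f$ to $X_h$. By
Lemma~\ref{L:curve} there are equivariant morphisms $\varphi:C_f\to C_h$
and $\psi:C_h\to C_f$ such that
\[
   \Theta[\id_{C_f}]=[\varphi]\ \ \text{over}\ M_{C_f},\qquad
   \Theta[\psi]=[\id_{C_h}]\ \ \text{over}\ M_{C_h}.
\]

Suppose that $\varphi$ is constant. Then it comes from a point of
$X_h[M_*]$. By Lemma~\ref{L:curve} its class over $M_*$ equals
$\Theta[\theta]$ for a constant $\theta$. Passing from $M_*$ to $M_{C_f}$,
we obtain $[\theta]=[\id_{C_f}]$. This contradicts Lemma~\ref{L:mod2},
since $H^1(C_f,\Z/2)\ne0$.

So $\varphi$ is not constant. It defines an equivariant embedding
$M_{C_h}\to M_{C_f}$ fixing $s_1,\ldots,s_r$. This embedding takes the
point $\psi$ to $\psi\circ\varphi$ and the point $\id_{C_h}$ to $\varphi$.
Therefore
\[
   \Theta[\psi\circ\varphi]=[\varphi]=\Theta[\id_{C_f}],
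\]
and $[\psi\circ\varphi]=[\id_{C_f}]$. By Lemma~\ref{L:mod2} the map
$\psi\circ\varphi$ acts as the identity on $H^1(C_f,\Z/2)$. It then acts
as the identity on $H^2(C_f,\Z/2)$, which is generated by cup products.
Hence $\deg\psi\cdot\deg\varphi$ is odd.
\end{proof}

\section{Isogenies of odd degree}\label{S:isog}

In this section $C_f$ and $C_h$ have genus one.

\begin{theorem}\label{T:suf}
Suppose that there is a morphism $C_f\to C_h$ of odd degree. Then for
every nondegenerate quadratic form $q$ of dimension at least $2$ over a
field $k$, the varieties $Y_f(q)$ and $Y_h(q)$ are stably birational over
$k$.
\end{theorem}

We need two lemmas. Let $F$ and $H$ be the binary quartic forms obtained
by homogenizing $f$ and $h$.

\begin{lemma}\label{L:sq}
Under the assumption of Theorem~\ref{T:suf} there are factorizations into
linear forms $F=\ell_1\ell_2\ell_3\ell_4$,
$H=\ell_1'\ell_2'\ell_3'\ell_4'$, and homogeneous polynomial maps
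$\Phi,\Psi:\C^2\to\C^2$, such that
\[
   \ell_i'\circ\Phi=\ell_i\,\rho_i^2,\qquad
   \ell_i\circ\Psi=\ell_i'\,\sigma_i^2\qquad(i=1,\ldots,4)
\]
for some nonzero binary forms $\rho_i$, $\sigma_i$.
\end{lemma}

\begin{proof}
Take a ramification point as the origin on each curve. The maps to $\PP^1$
are then the quotients by $\pm1$, and the ramification points are the
$2$-torsion points. After a translation the given morphism is an isogeny
$\varphi$ of odd degree $d$. It maps the $2$-torsion points
$T_1,\ldots,T_4$ of $C_f$ bijectively onto those of $C_h$. Let $\ell_i$
vanish at the image of $T_i$ in $\PP^1$, and $\ell_i'$ at the image of
$\varphi(T_i)$.

The isogeny descends to a map $\PP^1\to\PP^1$ of degree $d$, given by a
pair $\Phi$ of coprime binary forms. The fibre of $\varphi$ over
$\varphi(T_i)$ consists of $T_i$ and of $(d-1)/2$ pairs $\{P,-P\}$. Since
$\varphi$ is \'etale, the form $\ell_i'\circ\Phi$ has a simple zero at the
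zero of $\ell_i$ and double zeros at the images of these pairs. This is
the first identity.

The dual isogeny takes $\varphi(T_i)$ to $dT_i=T_i$. The same argument
applied to it gives $\Psi$, with the same numbering of the factors.
\end{proof}

The second lemma is the rationality of universal torsors with a rational
point over Ch\^atelet surfaces, in the case of a split quartic. It is due
to \cite{CSS}; we include a short proof.

\begin{lemma}\label{L:herm}
Let $K'$ be a quadratic \'etale algebra over a field $K$, with norm $N$,
and let $\Lambda\subset K^4$ be a two-dimensional subspace. Let $T$ be the
$K$-variety of quadruples $z=(z_1,\ldots,z_4)$ of invertible elements of
$K'$ such that
\[
   (N(z_1),\ldots,N(z_4))\in\Lambda.
\]
If $T$ has a $K$-point, then $T$ is rational over $K$.
\end{lemma}

\begin{proof}
Let $v\in T(K)$. Its existence shows that $\Lambda$ lies in no coordinate
hyperplane. The variety $T$ is a torsor under a four-dimensional torus
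over a dense open subset of $\Lambda$. So it is geometrically integral of
dimension $6$.

Write $\Lambda$ as the kernel of a $2\times4$ matrix $(m_{ji})$ of rank
$2$, and define hermitian forms on $(K')^4$ by
\[
   H_j(z,z')=\sum_{i=1}^4m_{ji}\,z_i\,\overline{z'_i},\qquad j=1,2.
\]
Then $T$ is open in the subscheme $\overline T\subset\A^8_K$ given by
$H_1(z,z)=H_2(z,z)=0$. The map $z\mapsto(N(z_i))$ has four-dimensional
fibres, and it takes $\overline T\setminus T$ to finitely many lines in
$\Lambda$. Hence $\dim(\overline T\setminus T)\le5$.

Choose a $K'$-linear complement $P$ to $K'v$, and write $z=\lambda v+u$
with $\lambda\in K'$, $u\in P$. Since $H_j(v,v)=0$, the equations of
$\overline T$ become
\begin{equation}\label{E:lin}
   \Tr\bigl(\overline\lambda\,H_j(u,v)\bigr)=-H_j(u,u),\qquad j=1,2.
\end{equation}
These are two linear equations for the two coordinates of $\lambda$ over
$K$.

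The map $z\mapsto(H_1(z,v),H_2(z,v))$ is onto $(K')^2$, because the $v_i$
are invertible. It vanishes at $v$, so its restriction to $P$ is onto as
well. As the trace form is nondegenerate, the determinant of the system
\eqref{E:lin} is nonzero on a dense open subset $P^\circ$ of
$P\cong\A^6_K$. The open part of $\overline T$ lying over $P^\circ$ is
isomorphic to $P^\circ$. It has dimension $6$, so it meets $T$. Therefore
$T$ is birational to $\A^6_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:suf}]
We first reduce to binary forms. Let $k_1$ be the function field of the
Grassmannian of planes in the space of $q$, and let $q_1$ be the
restriction of $q$ to the generic plane. The field $k_1(Y_f(q_1))$ is the
function field over $k$ of the variety of pairs consisting of a point
$(x,y)\in Y_f(q)$ and a plane containing $y$. It is therefore purely
transcendental over $k(Y_f(q))$. The same holds for $h$. So it suffices to
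prove the theorem for $q_1$ over $k_1$.

Thus we may assume that $q=cN$, where $c\in k^*$ and $N$ is the norm form
of a quadratic \'etale $k$-algebra $k'$. Let $S$ and $S'$ be the
$k$-varieties
\[
   S:\ \ cN(y)=F(p)\ne0,\qquad\quad S':\ \ cN(y')=H(p')\ne0,
\]
where $p,p'\in\A^2$ and $y,y'$ are variables in $k'$. They are birational
to $Y_f(q)\times\A^1$ and $Y_h(q)\times\A^1$.

Let $W$ be the variety of collections $(p,y,p',z_1,\ldots,z_4)$ in which
$(p,y)\in S$, the $z_i$ are invertible elements of $k'$, and
\begin{equation}\label{E:W}
   \ell_i'(p')=\ell_i(p)\,N(z_i),\qquad i=1,\ldots,4.
\end{equation}
It is a torsor under a torus over $S\times\{H\ne0\}$, so it is
geometrically integral.

Consider the generic fibre of $W\to S$, over the field $K=k(S)$. The point
$p'$ is determined by the values $\ell_i'(p')$. Hence this fibre is the
variety $T$ of Lemma~\ref{L:herm} for the plane
\[
   \Lambda=\bigl\{\bigl(\ell_i'(p')/\ell_i(p)\bigr)_{i=1,\ldots,4}\ \big|\
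   p'\in K^2\bigr\}.
\]
By Lemma~\ref{L:sq} it has the $K$-point $p'=\Phi(p)$, $z_i=\rho_i(p)$.
Therefore $W$ is birational to $S\times\A^6$.

Now put $y'=yz_1z_2z_3z_4$ and $z_i'=z_i^{-1}$. Multiplying the equations
\eqref{E:W}, we see that the condition $cN(y)=F(p)$ is equivalent to
$cN(y')=H(p')$. In the new coordinates $W$ is given by $(p',y')\in S'$ and
\[
   \ell_i(p)=\ell_i'(p')\,N(z_i'),\qquad i=1,\ldots,4.
\]
This is the previous description with $f$ and $h$ interchanged. The
generic fibre of $W\to S'$ has the rational point $p=\Psi(p')$,
$z_i'=\sigma_i(p')$. Hence $W$ is also birational to $S'\times\A^6$.
\end{proof}

\section{Stable classification}\label{S:class}

We now combine the two directions.

\begin{theorem}\label{T:main}
Let $n\ge3$, and let $G\subset\Or_n$ be a closed subgroup which contains a
conjugate of a separating group. Then $X_f$ and $X_h$ are stably
$G$-birational if and only if $C_f$ and $C_h$ have the same genus $g$ and
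one of the following holds:

\noindent{\rm (1)} $g=0$;

\noindent{\rm (2)} $g=1$, and the curves are joined by an isogeny of odd
degree;

\noindent{\rm (3)} $g\ge2$, and the curves are isomorphic.

\noindent The action of $G$ on $X_f$ is stably linearizable if and only if
$C_f$ has genus zero.
\end{theorem}

\begin{proof}
Since $\Or_n$ acts on both varieties, we may assume that $G$ contains a
separating group. The conditions are then necessary by
Theorem~\ref{T:nec}.

Conversely, $Y_f(q_G)$ and $Y_h(q_G)$ are stably birational by
Lemma~\ref{L:easy} in cases (1) and (3), and by Theorem~\ref{T:suf} in
case (2). It remains to apply Lemma~\ref{L:form}.

By Lemmas \ref{L:easy} and \ref{L:form} the action is stably linearizable
in genus zero. All stably linearizable actions of $G$ are stably
$G$-birational to one another. So the last assertion follows from the
first.
\end{proof}

The theorem applies to $\Or_n$ and to $\SO_n$, since for $n\ge3$ the
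diagonal matrices of $\SO_n$ form a separating group. In dimension three
we can describe all the remaining subgroups too.

\begin{theorem}\label{T:three}
Let $n=3$. Let $G\subset\Or_3$ be a closed subgroup, and $\overline G$ its
image in $\Or_3/\{\pm1\}\cong\PGL_2$. If $\overline G$ contains a Klein
four-group, then the conclusions of Theorem~\ref{T:main} hold for $G$.
Otherwise the action of $G$ on $X_f$ is stably linearizable for every $f$.
\end{theorem}

\begin{proof}
Let $D\subset\Or_3$ be the group of diagonal matrices. Every Klein
four-group in $\PGL_2$ is conjugate to $D/\{\pm1\}$. So in the first case
we may assume that $G\cap D$ maps onto $D/\{\pm1\}$. For $i\ne j$ the
character $\chi_i\chi_j$ is a nontrivial character of $D/\{\pm1\}$. Hence
$G\cap D$ is separating.

In the second case, consider the action of $\overline G$ on the conic
$\sum y_i^2=0$. By the classification of closed subgroups of $\PGL_2$,
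either $\overline G$ fixes a point, or it is dihedral of order $2m$ with
$m$ odd. A dihedral group of order $2m$ has an orbit of length $m$. So in
either case the conic contains a $G$-stable finite set $\Sigma$ of odd
cardinality.

In the notation of Section~\ref{S:fibr}, the set $A^{-1}\Sigma$ is a
divisor of odd degree on the conic $q_G=0$ over $\C(U)$. It is invariant
under $G$, so it is defined over $k_G$. By Springer's theorem $q_G$ is
isotropic. We conclude by Lemmas \ref{L:easy} and \ref{L:form}.
\end{proof}

\section{Examples: polyhedral groups and diagonal forms}\label{S:ex}

Let $n=3$ and let $G\subset\SO_3$ be finite. A birational map
$X_f\dashrightarrow\PP^3$ identifies $G$ with a subgroup
$G_f\subset\Cr_3$, well defined up to conjugacy. If $G$ is cyclic, or
dihedral of order $2m$ with $m$ odd, then every $G_f$ is stably
linearizable by Theorem~\ref{T:three}. The other groups behave
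differently.

\begin{corollary}\label{C:poly}
Let $G$ be $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, or a
dihedral group of order divisible by $4$. The subgroups $G_f$ and $G_h$
become conjugate in $\Cr_N$ for some $N$ if and only if $C_f$ and $C_h$
are oddly equivalent. In particular, for each $g\ge2$ the
$(2g-1)$-dimensional moduli space of hyperelliptic curves of genus $g$
injects into the set of stable conjugacy classes of subgroups of $\Cr_3$
isomorphic to $G$.
\end{corollary}

\begin{proof}
Each of these groups contains a Klein four-group $V$, so the condition is
sufficient by Theorem~\ref{T:three}.

Suppose that the subgroups are stably conjugate. Then $X_f$ is stably
$G$-birational to $X_h$, with the action on $X_h$ changed by an
automorphism of $G$. Any two injective homomorphisms $V\to\SO_3$ are
conjugate, and $\SO_3$ acts on $X_h$. So this change does not affect the
isomorphism class of $X_h$ as a $V$-variety. We apply
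Theorem~\ref{T:three} to $V$.
\end{proof}

In genus one, stable conjugacy is strictly weaker than conjugacy. To see
this we use the argument of C.~H.~Clemens and P.~Griffiths \cite{CG}, in
equivariant form as in \cite{CTT}.

\begin{corollary}\label{C:inf}
Let $G=\mathfrak A_5$ and let $C_f$ have genus one. The subgroups of
$\Cr_3$ stably conjugate to $G_f$ form infinitely many conjugacy classes.
\end{corollary}

\begin{proof}
Let $X$ be a smooth projective rational threefold with a faithful action
of $G$. Its intermediate Jacobian is, in a unique way, a product of
indecomposable principally polarized factors, and $G$ permutes them. Let
$\mathcal E(X)$ be the collection of one-dimensional factors stable under
$G$.

An equivariant blow-up with smooth centre adds the Jacobians of the curves
in the centre. It can change $\mathcal E(X)$ only if one of these curves
is a $G$-stable curve of genus one. The automorphism group of such a curve
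is solvable, so $G$ would fix the curve pointwise. Then $G$ would act
faithfully on the two-dimensional normal space, and $\mathfrak A_5$ has no
such representation. By equivariant weak factorization \cite{AKMW},
$\mathcal E(X)$ is therefore a $G$-birational invariant. It does not
change when the action is composed with an automorphism of $G$.

Write the equation of $X_f$ as $y_1^2+y_+y_-=f(x)w^2$. Projection from the
section $y_1=y_+=w=0$ identifies the blow-up of $X_f$ along this rational
curve with the blow-up of a $\PP^2$-bundle over $\PP^1$ along $C_f$. Hence
the intermediate Jacobian of $X_f$ is $C_f$, and
$\mathcal E(X_f)=\{C_f\}$. So in genus one the conjugacy class of $G_f$
determines $C_f$.

Finally, let $C_f=\C/(\Z+\tau\Z)$. The curves $\C/(\Z+3^j\tau\Z)$,
$j\ge0$, are joined to $C_f$ by isogenies of odd degree, and infinitely
many of them are pairwise non-isomorphic. By Corollary~\ref{C:poly} the
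corresponding subgroups are all stably conjugate to $G_f$.
\end{proof}

Our last example involves no group in its statement.

\begin{corollary}\label{C:field}
Let $n\ge3$ and $k=\C(a_1,\ldots,a_n)$, where the $a_i$ are independent
variables. The varieties
\[
   a_1y_1^2+\ldots+a_ny_n^2=f(x)\qquad\text{and}\qquad
   a_1y_1^2+\ldots+a_ny_n^2=h(x)
\]
are stably birational over $k$ if and only if $C_f$ and $C_h$ are oddly
equivalent.
\end{corollary}

\begin{proof}
The condition is sufficient by Lemma~\ref{L:easy} and
Theorem~\ref{T:suf}.

For the converse, let $V$ be the group of all diagonal matrices in
$\Or_n$, acting on $U=\C^n$ with coordinates $t_i$. Identify $k$ with
$\C(U)^V$ by $a_i=t_i^2$. On $X_f\times U$ the functions $x$ and
$y_i/(t_iw)$ are invariant and satisfy the first equation, and likewise
for $h$. As in the proof of Lemma~\ref{L:form}, a stable birational
equivalence over $k$ makes $X_f$ and $X_h$ stably $V$-birational. Since
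$V$ is separating, Theorem~\ref{T:nec} applies.
\end{proof}

\end{document}
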